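\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\mm}{\mathbf m}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Uniform Lattice Point Asymptotics and Volume Growth on Teichm\"uller Space.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the mapping classes which move a point $Y$ of Teichm\"uller space into the ball $B_R(X)$, with constants depending only on the genus. The asymptotic formula of Athreya, Bufetov, Eskin and Mirzakhani is shown to hold, with a power saving, once $R$ exceeds the sum of the depths of $X$ and $Y$ in the thin part. This range is optimal up to an additive constant. For smaller radii we find the order of magnitude of the count. We also estimate the volume of $B_R(X)$ uniformly in $X$.
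\end{abstract}

\section{Introduction.}

For a lattice acting on the hyperbolic plane, the number of orbit points in a large ball is asymptotically proportional to the area. If there is a cusp, this law can take a long time to set in: from a base point high in the cusp one sees at first only parabolic translates. The mapping class group resembles such a lattice, except that as many as $3g-3$ curves can be pinched, at unrelated rates.

Let $\Gamma$ be the mapping class group of a closed surface of genus $g\ge2$, let $d$ be the Teichm\"uller metric on $\cT_g$, and put $n=3g-3$, $h=2n$ and
\[
F_R(X,Y)=\#\{\gamma\in\Gamma : d(X,\gamma Y)\le R\}.
\]
Thus $|\Gamma\cdot Y\cap B_R(X)|$ is $F_R(X,Y)$ divided by the order of the stabilizer of $Y$. The following is known.

\begin{theorem}\label{known}
There are $c_g,\kappa_0>0$ such that, for $X,Y$ in a compact set $K\subset\cT_g$,
\[
F_R(X,Y)=c_ge^{hR}+O_K(e^{(h-\kappa_0)R}).
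\]
\end{theorem}

The main term is due to Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM}. Its independence of $X$ and $Y$ is a theorem of Dumas and Mirzakhani \cite[Theorem 5.10]{Du}, and the error term is due to Arana-Herrera \cite{A1}. Less is known when the base points leave compact sets. The bound $F_R(X,Y)\le C(X)e^{hR}$ is proved in \cite[\S5]{ABEM}. Eskin and Mirzakhani \cite{EM} give upper bounds in which both points may be thin, with a subexponential loss in $R$; see also \cite{DM}. In this paper we remove the compact set from Theorem~\ref{known}.

\subsection{Teichm\"uller space and extremal length.}

For $\xi$ in the space $\MF$ of measured foliations write $|\xi|_X=\sqrt{\Ext_\xi(X)}$. A simple closed curve $\alpha$ is \emph{short} on $X$ if $|\alpha|_X<1$. The \emph{depth} of $X$ is
\[
\rho(X)=\max\Big(0,\ \max_\alpha\,\log\frac1{|\alpha|_X}\Big).
\]
It is a proper function on $\cM_g=\cT_g/\Gamma$. We also set
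\[
\Theta_R(X,Y)=\prod_\alpha\max\Big(1,\frac{e^{-R}}{|\alpha|_X|\alpha|_Y}\Big),
\]
the product being over all simple closed curves. If $d(X,Y)\le R$, only curves which are short on both $X$ and $Y$ contribute. Finally, $\mm$ is the projection to $\cT_g$ of the Masur--Veech measure.

Unless we say otherwise, the positive constants $C,c,\kappa$ and those implied by $O(\cdot)$ and $\asymp$ \emph{depend only on $g$}. They may change from line to line.

\subsection{Statement of results.}

\begin{theorem}[Uniform Lattice Point Asymptotics]\label{main}
For all $X,Y\in\cT_g$ and all $R\ge\rho(X)+\rho(Y)$,
\[
F_R(X,Y)=c_ge^{hR}\Big(1+O\big(e^{-\kappa(R-\rho(X)-\rho(Y))}\big)\Big).
\]
\end{theorem}

The range is optimal up to an additive constant. Indeed, let $X$ and $Y$ be obtained by pinching pants decompositions of different topological types, with all pants curves on a given surface of equal hyperbolic length. Then for every $\gamma$ some pants curve $\alpha$ of $X$ crosses the image of some pants curve $\beta$ of $Y$. So $1\le e^{d(X,\gamma Y)}|\alpha|_X|\beta|_Y$ by (\ref{ker}) below, and $F_R(X,Y)=0$ for $R<\rho(X)+\rho(Y)-C$.

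The next theorem has no restriction on the radius. It determines $F_R$ up to a bounded factor and a bounded change in $R$.

\begin{theorem}[Arbitrary Radii]\label{all}
Let $\Theta^*_R(X,Y)$ be the maximum of $\Theta_R(X,\gamma Y)$ over the $\gamma$ with $d(X,\gamma Y)\le R$, or $0$ if there are none. For all $X,Y\in\cT_g$ and $R\ge0$,
\[
F_R(X,Y)\le Ce^{hR}\,\Theta_R^*(X,Y),\qquad F_{R+C}(X,Y)\ge c\,e^{hR}\,\Theta^*_R(X,Y).
\]
\end{theorem}

Since $\max(1,xy)^2\le\max(1,x^2)\max(1,y^2)$, we have $\Theta_R(X,\gamma X)\le\Theta_R(X,X)$. Hence for every $X$ and $R\ge C$,
\[
F_R(X,X)\asymp e^{hR}\prod_\alpha\max\Big(1,\frac{e^{-R}}{\Ext_\alpha(X)}\Big).
\]
In particular, the threshold $2\rho(X)$ of Theorem~\ref{main} is the correct one at \emph{every} point of the diagonal.

\begin{theorem}[Uniform Volume Asymptotics]\label{vol}
There is $c_g'>0$ such that for all $X\in\cT_g$ and $R\ge C$,
\[
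\mm(B_R(X))\asymp e^{hR},\qquad \mm(B_R(X))=c'_ge^{hR}\Big(1+O\big(e^{-\kappa(R-\rho(X))}\big)\Big).
\]
\end{theorem}

We do not compute $\kappa$. Below the threshold we obtain the order of magnitude, but no asymptotic formula.

\subsection{Organization of the paper.}

In \S\ref{outline} we state two estimates, Propositions~\ref{upper} and~\ref{recur}. We then deduce Theorem~\ref{main} from them and from Arana-Herrera's results in the thick part, following the tracking method of \cite{A3}. In \S\ref{pants} we prove a packing inequality for curves, Proposition~\ref{pack}, which is the main new tool, and derive Proposition~\ref{upper}. Counting mapping classes by pants decompositions and twists is an idea of \cite[\S5]{ABEM}. Proposition~\ref{recur} is proved in \S\ref{thin}, using the random walk argument of \cite{EM}. In \S\ref{lower} we reverse the packing inequality and complete the proof of Theorem~\ref{all}. Theorem~\ref{vol} is proved in \S\ref{volume}.

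\section{Outline of Proof.}\label{outline}

\subsection{Notation and background.}

\head{Extremal lengths.} By \cite{K} and \cite{GM},
\begin{equation}\label{ker}
e^{d(X,Y)}=\max_{\xi\ne0}\frac{|\xi|_X}{|\xi|_Y},\qquad |\xi|_X=\max_{\eta\ne0}\frac{i(\xi,\eta)}{|\eta|_X}.
\end{equation}
The second formula turns inequalities between intersection numbers into inequalities between lengths. For example, short curves are disjoint, and the Dehn twist $T_\alpha$ satisfies $|T_\alpha^r\xi|_X\le|\xi|_X+|r|\,i(\xi,\alpha)|\alpha|_X$. We write $X_t(\xi)$ for the geodesic ray from $X$ along which $|\xi|_{X_t(\xi)}=e^{-t}|\xi|_X$, and we call $\xi$ its \emph{direction}.

\head{Markings.} A \emph{multicurve} is a set of distinct disjoint curves. By the proof of Bers' theorem \cite[Chapter 5]{Bu} and Maskit's inequalities \cite{Ma}, a multicurve of length at most $A$ on $X$ extends to a pants decomposition of length bounded in terms of $A$. A \emph{dual} of a pants curve is a curve which crosses it once or twice and misses the other pants curves. A \emph{marking} is an ordered pants decomposition together with a dual for each curve. Markings form finitely many $\Gamma$-orbits.

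We use Minsky's estimate \cite[Theorem 5.1]{Mi} in the form given in \cite[\S5]{ABEM}. If $(\alpha_j)$ is a pants decomposition with $s_j=|\alpha_j|_X\le A$, then it has Dehn--Thurston coordinates $(m_j,t_j)$, with $m_j=i(\xi,\alpha_j)$, in which
\begin{equation}\label{minsky}
|\xi|_X\asymp_A\max_j\big(m_j/s_j+s_j|t_j|\big).
\end{equation}
The coordinates come with duals $\delta_j$, and $|t_j|$ agrees with $i(\xi,\delta_j)$ up to a bounded factor and an additive error $O(\sum m_k)$. So $|t_j|$ may be replaced by $i(\xi,\delta_j)$ in (\ref{minsky}). Then (\ref{ker}) gives, for every $Y$,
\begin{equation}\label{dist}
e^{d(X,Y)}\asymp_A\max_j\big(|\alpha_j|_Y/s_j+s_j|\delta_j|_Y\big).
\end{equation}
In particular $|\delta_j|_X=O_A(1/s_j)$. For each $X$ we fix such a marking, whose pants curves include all short curves and have length at most a constant $B\ge1$. We put $G(X)=\prod_jB/s_j$.

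\subsection{Two estimates.}

Given $X,Y,R$, we write
\[
a=\rho(X),\qquad b=\rho(Y),\qquad S=R-a-b.
\]

\begin{proposition}\label{upper}
For all $X,Y$ and $R\ge0$,
\begin{equation}\label{weighted}
\sum_{\gamma\,:\,d(X,\gamma Y)\le R}\frac1{\Theta_R(X,\gamma Y)}\le Ce^{hR}.
\end{equation}
If $S\ge0$, at most $Ce^{hR-S}$ of these $\gamma$ are such that some curve is short on both $X$ and $\gamma Y$.
\end{proposition}

This contains the upper bound in Theorem~\ref{all}. In particular
\begin{equation}\label{crude}
F_R(X,Y)\le Ce^{hR}\ \text{ if }S\ge0,\qquad F_R(X,Y)\le Ce^{hR}G(Y)\ \text{ if }R\ge a.
\end{equation}

\begin{proposition}\label{recur}
There is $\rho_0=\rho_0(g)$ with the following property. Suppose $1\le D\le S$. Among the $\gamma$ with $a+b+D<d(X,\gamma Y)\le R$, at most $Ce^{hR-D/3}$ are such that the geodesic from $X$ to $\gamma Y$ has depth greater than $\rho_0$ at all times in $[a,a+D]$.
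\end{proposition}

The proofs are given in \S\ref{pants} and \S\ref{thin}.

\subsection{Counting in the thick part.}

Fix $o\in\cT_g$ and let $\cU=\{\xi:|\xi|_o=1\}$. We give $\MF$ the metric
\[
\Delta(\xi,\xi')=\max_{\eta\in\cU}|i(\xi,\eta)-i(\xi',\eta)|.
\]
By (\ref{ker}), $|\cdot|_Z$ is $e^{d(o,Z)}$-Lipschitz for $\Delta$. The metric $\Delta$ is bounded by a multiple of the Euclidean distance in Dehn--Thurston coordinates \cite{LS}. The intersection numbers with a suitable finite set $\mathcal C$ of curves give a homogeneous piecewise linear embedding of $\MF$ \cite{FLP}, and such an embedding is bi-Lipschitz. Hence
\begin{equation}\label{finite}
\Delta(\xi,\xi')\le C\max_{\beta\in\mathcal C}|i(\xi,\beta)-i(\xi',\beta)|.
\end{equation}

For $f\in\Gamma$ let $\|f\|=d(o,fo)$. Let $f^+,f^-\in\cU$ be the directions from $o$ to $fo$ and to $f^{-1}o$, chosen arbitrarily if $fo=o$. A subset of $\Gamma$ is \emph{sparse} if it has $O(e^{(h-\kappa_0)t})$ elements with $\|f\|\le t$. Here $\kappa_0\le1$ is small enough for the following theorem.

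\begin{theorem}[Arana-Herrera]\label{AH}
{\rm (a)} {\rm\cite[\S10]{A1}} There is a finite measure $\lambda$ on $\cU$ such that for Lipschitz functions $\phi,\psi\ge0$ on $\cU$,
\[
\sum_{\|f\|\le t}\phi(f^+)\psi(f^-)=e^{ht}\int\phi\,d\lambda\int\psi\,d\lambda+O\big(\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}\,e^{(h-\kappa_0)t}\big).
\]
{\rm (b)} {\rm\cite[Theorem 1.1]{A2}} For each curve $\beta$ there is a sparse set, with constant depending on $\beta$, such that for all $f$ outside it and every geodesic current $\xi$,
\[
i(\xi,f\beta)=e^{\|f\|}\,i(\xi,f^+)\,i(\beta,f^-)+O_{\xi,\beta}(e^{(1-\kappa_0)\|f\|}).
\]
\end{theorem}

The norm $\|\cdot\|_{\rm Lip}$ includes the supremum norm. Part (a) is stated in \cite{A1} for piecewise $C^1$ functions in Dehn--Thurston coordinates, and it extends to Lipschitz functions by uniform approximation. We need slight extensions of both parts.

\begin{lemma}\label{track}
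There is a sparse set $\mathcal E$ such that for $f\notin\mathcal E$ and $\xi,\eta\in\MF$,
\begin{equation}\label{rankone}
\big|i(\xi,f\eta)-e^{\|f\|}\,i(\xi,f^+)\,i(\eta,f^-)\big|\le Ce^{(1-\kappa_0)\|f\|}|\xi|_o|\eta|_o.
\end{equation}
\end{lemma}

\head{Proof.} Let $\mathcal E$ be the union of the sparse sets of the curves $\beta\in\mathcal C$. Differences of currents form a Banach space under the total variation norm, and for each $f$ the error in (b) is a bounded linear functional of $\xi$. By the uniform boundedness principle, the error is $O(|\xi|_oe^{(1-\kappa_0)\|f\|})$ for $\xi\in\MF$ and $\beta\in\mathcal C$. Since $i(\xi,f\beta)=i(f^{-1}\xi,\beta)$, (\ref{finite}) gives the same bound for the $\Delta$-distance between $f^{-1}\xi$ and $e^{\|f\|}i(\xi,f^+)f^-$. This is (\ref{rankone}). \qed

\begin{lemma}\label{shift}
Let $H\ge1$, and let $\phi,\psi:\cU\to[0,1]$ and $p,q:\cU\to[-H,H]$ be $e^H$-Lipschitz. For $t\ge0$,
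\[
\sum_{\|f\|+p(f^+)+q(f^-)\le t}\phi(f^+)\psi(f^-)=e^{ht}\int\phi e^{-hp}d\lambda\int\psi e^{-hq}d\lambda+O(e^{CH+(h-\kappa_0/5)t}).
\]
\end{lemma}

\head{Proof.} Take a partition of unity on $\mathbb R$ by tent functions of width $\epsilon$, and compose it with $p$. This splits $\phi$ into $O(H/\epsilon)$ functions of norm $O(e^H/\epsilon)$, on the support of each of which $p$ varies by at most $\epsilon$. Do the same for $\psi$ and $q$. Applying Theorem~\ref{AH}(a) to each pair gives upper and lower bounds with total error $O\big(e^{CH}(\epsilon e^{ht}+\epsilon^{-4}e^{(h-\kappa_0)t})\big)$. Take $\epsilon=e^{-\kappa_0t/5}$. \qed

\subsection{A partition of unity.}

The next lemma sorts the rays from $X$ according to where they reach the thick part. Its constants do not depend on $X$.

\begin{lemma}\label{unity}
Let $D\ge C$ and $\mathcal A_X=\{u\in\Gamma:d(X,uo)\le a+2D\}$. There are scale invariant functions $\phi_u\ge0$ on $\MF\setminus\{0\}$, for $u\in\mathcal A_X$, and $c_0=c_0(g)>0$, such that:
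\begin{itemize}
\item[{\rm(i)}] $\sum_u\phi_u(\xi)\le1$, with equality if $\rho(X_t(\xi))\le\rho_0$ for some $t\in[a,a+D]$.
\item[{\rm(ii)}] If $\phi_u(\xi)>0$, then $|\xi|_X\ge c_0e^a|\xi|_{uo}$ and $d(uo,X_a(\xi))\le CD$.
\item[{\rm(iii)}] $\xi\mapsto\phi_u(u\xi)$ is $e^{CD}$-Lipschitz on $\cU$.
\end{itemize}
\end{lemma}

\head{Proof.} Define
\[
\omega_u(\xi)=\min\left\{\frac{e^{-a}|\xi|_X}{|\xi|_{uo}},\ \ \min_{|\delta|_{uo}=1}\max\Big(\frac{i(\delta,\xi)}{|\xi|_{uo}},\,e^{-a}|\delta|_X\Big)\right\},
\]
where $\delta$ ranges over $\MF$. Suppose $Z=X_t(\xi)$ is as in (i). Then $d(Z,uo)\le C$ for some $u$, and $u\in\mathcal A_X$. The unit area differential tangent to the ray at $Z$ has foliations $\xi/|\xi|_Z$ and $\eta$, where $|\eta|_X=e^{-t}$. No nonzero $\delta$ has zero intersection with both. By compactness of the thick part of $\cM_g$,
\[
\max\big(i(\delta,\xi)/|\xi|_Z,\ i(\delta,\eta)\big)\ge c|\delta|_Z .
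\]
Since $i(\delta,\eta)\le e^{-a}|\delta|_X$ and $|\xi|_X\ge e^a|\xi|_Z$, we get $\omega_u(\xi)\ge2c_0$ for a constant $c_0$.

Let $\chi$ be $0$ on $[0,c_0]$, $1$ on $[2c_0,\infty)$, and linear in between. Put
\[
\phi_u=\chi(\omega_u)\Big/\max\Big(1,\sum_{u'\in\mathcal A_X}\chi(\omega_{u'})\Big).
\]
Then (i) holds, and so does the first part of (ii).

Suppose $\omega_u(\xi)\ge c_0$, and now let $Z=X_a(\xi)$. We have $|\xi|_{uo}\ge e^{-a-2D}|\xi|_X=e^{-2D}|\xi|_Z$. If $|\delta|_{uo}=1$, then either $|\delta|_Z\ge e^{-a}|\delta|_X\ge c_0$, or $|\delta|_Z\ge i(\delta,\xi)/|\xi|_Z\ge c_0e^{-2D}$. By (\ref{ker}), $d(uo,Z)\le 2D+C$. This proves (ii).

It follows that $\phi_u$ is unchanged if we keep in its denominator only the $u'$ with $d(uo,u'o)\le CD$. There are at most $e^{CD}$ of these. For each of them the functions $e^{-a}|u\xi|_X$, $1/|u\xi|_{u'o}$ and $i(\delta,u\xi)$, with $|\delta|_{u'o}=1$, have Lipschitz norm at most $e^{CD}$ on $\cU$. This proves (iii). \qed

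\subsection{Counting.}

\head{Proof of Theorem~\ref{main}.} Let $D\ge C$ and $S\ge C_0D$, where $C_0$ is a large constant. Let $\phi_u$ and $\psi_v$ be given by Lemma~\ref{unity} for $X$ and for $Y$. Let $\mathcal G$ be the set of $\gamma$ with $a+b+D<d(X,\gamma Y)\le R$. Let $\xi_\gamma$ be the direction from $X$ to $\gamma Y$, and $\eta_\gamma$ the direction from $Y$ to $\gamma^{-1}X$. By (\ref{crude}), Lemma~\ref{unity}(i), and Proposition~\ref{recur} applied at both ends,
\begin{equation}\label{split}
F_R(X,Y)=\sum_{u,v}N_{u,v}+O(e^{hR-D/3}),\qquad N_{u,v}=\sum_{\gamma\in\mathcal G}\phi_u(\xi_\gamma)\psi_v(\eta_\gamma).
\end{equation}
We claim that there are numbers $I_{u,v}$, independent of $R$, with
\begin{equation}\label{Nuv}
N_{u,v}=I_{u,v}e^{hS}+O(e^{CD+(h-\kappa_0/5)S}).
\end{equation}

Write $\gamma=ufv^{-1}$ and replace $X,Y$ by $u^{-1}X,v^{-1}Y$. We may then assume $u=v=1$, so that $d(X,o)\le a+2D$ and $d(Y,o)\le b+2D$. We drop the subscripts from $\phi,\psi$ and define on $\cU$
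\[
p=\log\max(c_0/2,\,e^{-a}|\cdot|_X),\qquad q=\log\max(c_0/2,\,e^{-b}|\cdot|_Y).
\]
Lemma~\ref{shift} applies with $H=CD$. Let $N^*(t)$ denote the sum in that lemma. For $f\in\Gamma$ put $r=\|f\|$ and $d=d(X,fY)$, and let $\xi,\eta\in\cU$ be the directions $\xi_f,\eta_f$. We consider the $f$ satisfying one of the following:
\begin{itemize}
\item[(A)] $f\in\mathcal G$ and $\phi(\xi)\psi(\eta)>0$;
\item[(B)] $r+p(f^+)+q(f^-)\le S+1$ and $\phi(f^+)\psi(f^-)>0$.
\end{itemize}
In case (A), Lemma~\ref{unity}(ii) places $o$ and $fo$ within $CD$ of the points at times $a$ and $d-b$ on the geodesic from $X$ to $fY$. Hence
\begin{equation}\label{rbound}
r\le d-a-b+CD.
\end{equation}
So $r\le S+CD$ in case (A), and this clearly holds in case (B) too. Thus there are $O(e^{CD+hS})$ such $f$. Of these, $O(e^{CD+(h-\kappa_0)S})$ lie in $\mathcal E$ or have $r<S/2$, and we discard them.

For the remaining $f$, let $\epsilon$ stand for any quantity which is $O(e^{CD-\kappa_0S/2})$. It is small if $C_0$ is large. By (\ref{ker}), $e^d$ is the maximum of $i(\xi',f\eta')$ over $|\xi'|_X=|\eta'|_Y=1$. So (\ref{rankone}) gives
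\begin{equation}\label{dformula}
e^{d-a-b-r}=e^{-a}|f^+|_X\cdot e^{-b}|f^-|_Y+\epsilon .
\end{equation}
In case (B) the product on the right is at least $c_0^2$. So (\ref{rbound}) holds in this case as well, and $d>a+b+D$.

Now $|f^{-1}\xi|_Y=e^{-d}|\xi|_X\le e^{a+2D-d}$, and hence $|f^{-1}\xi|_o\le e^{CD-r}$ by (\ref{rbound}). Apply (\ref{rankone}) with $f^{-1}\xi$ as the second argument. It shows that $\xi$ is within $\epsilon$ of a multiple of $f^+$. Both lie in $\cU$, so $\Delta(\xi,f^+)=\epsilon$. Likewise $\Delta(\eta,f^-)=\epsilon$. It follows that in both cases $e^{-a}|f^+|_X$ and $e^{-b}|f^-|_Y$ are at least $c_0/2$. By (\ref{dformula}) and Lemma~\ref{unity}(iii),
\[
d-a-b=r+p(f^+)+q(f^-)+\epsilon,\qquad \phi(\xi)\psi(\eta)=\phi(f^+)\psi(f^-)+\epsilon .
\]
Therefore $N_{u,v}$ lies between $N^*(S-\epsilon)$ and $N^*(S+\epsilon)$, up to an error $O(e^{CD+(h-\kappa_0/2)S})$. Lemma~\ref{shift} now gives (\ref{Nuv}).

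By (\ref{crude}) there are $O(e^{h(a+b+4D)})$ pairs $(u,v)$. Inserting (\ref{Nuv}) in (\ref{split}), we get
\[
e^{-hR}F_R(X,Y)=I+O\big(e^{-D/3}+e^{CD-\kappa_0S/5}\big),
\]
where $I$ depends on $X,Y,D$ but not on $R$. Let $R\to\infty$ with $X,Y,D$ fixed. Theorem~\ref{known} shows that $I=c_g+O(e^{-D/3})$. Taking $D$ to be a small fixed multiple of $S$ proves the theorem for large $S$. For bounded $S$ it follows from (\ref{crude}). \qed

\section{Pants Decompositions.}\label{pants}

In this section we fix $Y\in\cT_g$ and write $|\cdot|$ for $|\cdot|_Y$.

\subsection{Twisting and dual curves.}

We first recall the twisting number (cf.\ \cite[\S3]{Mi}).

\begin{lemma}\label{twist}
For each curve $\alpha$ there is a real function $\tau_\alpha$ on $\{\xi:i(\xi,\alpha)>0\}$ such that:
\begin{itemize}
\item[{\rm(a)}] $\tau_\alpha(T^r\xi)=\tau_\alpha(\xi)+r_\alpha+O(1)$, if $T^r$ is a product of twists along a multicurve containing $\alpha$, with exponent $r_\alpha$ at $\alpha$;
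\item[{\rm(b)}] $i(\xi,\eta)\ge\big(|\tau_\alpha(\xi)-\tau_\alpha(\eta)|-C\big)\,i(\xi,\alpha)\,i(\eta,\alpha)$;
\item[{\rm(c)}] $|\tau_\alpha(\xi)|\le C+|\xi|/(i(\xi,\alpha)|\alpha|)$.
\end{itemize}
\end{lemma}

\head{Proof.} Choose a hyperbolic metric in which $\alpha$ has length $1$, a lift $\tilde\alpha$, and a lift of a geodesic leaf of $\xi$ crossing $\tilde\alpha$. Let $\tau_\alpha(\xi)$ be the signed length of the projection of this leaf to $\tilde\alpha$. Leaves are disjoint, so another choice of leaf changes this by $O(1)$.

A lift of $T^r$ preserving $\tilde\alpha$ moves the projections of the two endpoints by $O(1)$ and by $r_\alpha+O(1)$. This is because the other lifts of the multicurve have projections of length at most $1$. This gives (a).

Only a bounded part of the projection comes from outside the standard collar of $\alpha$. So inside the collar each arc of $\xi$ meets each arc of $\eta$ at least $|\tau_\alpha(\xi)-\tau_\alpha(\eta)|-C$ times. This gives (b).

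Finally, choose $\eta$ with $|\eta|=1$ and $i(\eta,\alpha)=|\alpha|$, and add a constant to $\tau_\alpha$ so that $\tau_\alpha(\eta)=0$. Then (b) implies (c). \qed

By (a) and (c), the exponents $r_\alpha$ for which $|T^r\xi|\le M$ lie in an interval of length at most
\begin{equation}\label{range}
C+\frac{2M}{i(\xi,\alpha)|\alpha|}.
\end{equation}

\begin{lemma}\label{dual}
Let $\theta\cup\alpha$ be a multicurve, with $\alpha\notin\theta$. There is a curve $\beta$ disjoint from $\theta$ with $i(\beta,\alpha)\in\{1,2\}$ and
\[
|\beta|\le C\big(|\theta|+|\alpha|+1/|\alpha|\big).
\]
If $\theta\cup\alpha$ is a pants decomposition, $\beta$ can be taken in the $T_\alpha$-orbit of any given dual of $\alpha$.
\end{lemma}

\head{Proof.} Some curve $\delta$ of the marking of $Y$ crosses $\alpha$ and has $|\delta|\le C(1+1/|\alpha|)$. Realize all curves as hyperbolic geodesics. By (\ref{ker}), it suffices to find $\beta$ homotopic to a path in $\delta\cup\alpha\cup\theta$ which uses each edge a bounded number of times.

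Cut the surface along $\theta\cup\alpha$. If the two sides of $\alpha$ are joined by a chain of arcs of $\delta$ and boundary components, close up a simple such path along $\alpha$. Otherwise, follow an arc of $\delta$ from each side of $\alpha$. If it ends on another boundary component, go around that component and come back. We obtain two disjoint essential arcs, one on each side of $\alpha$, and we join them along $\alpha$.

For the last statement, note that $\alpha$ and $\beta$ fill a one-holed torus or a four-holed sphere. Up to twisting along $\alpha$ there are finitely many possible positions for a second dual. So a twist of it is homotopic to a path with a bounded number of edges in $\alpha\cup\beta$. \qed

\subsection{The packing inequality.}

Let $\theta$ be a multicurve with $k$ components. Let $\MF_\theta$ consist of the measured laminations which do not cross $\theta$ and have no leaf in $\theta$. Let $E(\theta,M)$ be the number of integral points $\xi\in\MF_\theta$ with $|\xi|\le M$. Then
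\[
V(\theta)=\lim_{M\to\infty}E(\theta,M)/M^{h-2k}
\]
is the Thurston measure of the unit ball of $\MF_\theta$. It equals $1$ if $k=n$. By (\ref{minsky}),
\begin{equation}\label{Vshort}
V(\theta)\asymp1\quad\text{if $\theta$ is empty or consists of short curves},
\end{equation}
since the unit ball is then comparable to a product of rectangles with sides $s_j$ and $1/s_j$. For $L\ge1$ put
\[
w_L(\alpha)=\min\Big(1,\frac1{L|\alpha|}\Big).
\]
Note that $w_L/A\le w_{AL}\le w_L$ for $A\ge1$.

\begin{proposition}[Packing]\label{pack}
Suppose $L\ge1$ and the components of $\theta$ have length at most $L$. Then
\[
\sum_\alpha w_L(\alpha)\,V(\theta\cup\alpha)\le C\,V(\theta),
\]
where the sum is over the curves $\alpha\notin\theta$ disjoint from $\theta$ with $|\alpha|\le L$.
\end{proposition}

The model for this is the fact that the Farey arcs of a given order have bounded overlap. We use Luo's product \cite{L}. For integral laminations $x,y$ in minimal position, $x*y$ is obtained by smoothing every crossing, always turning the same way from $x$ to $y$. It is again an integral lamination, and $i(x*y,\cdot)\le i(x,\cdot)+i(y,\cdot)$. Luo's cancellation law states that if every component of $x$ crosses $y$, then
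\begin{equation}\label{cancel}
(x*y)*x=x*(y*x)=y .
\end{equation}

\head{Proof of Proposition~\ref{pack}.} For each $\alpha$ in the sum let $L_\alpha=\max(L,1/|\alpha|)$. Then $w_L(\alpha)=1/(L_\alpha|\alpha|)$ and $L_\alpha\ge|\alpha|$. Let $\beta$ be as in Lemma~\ref{dual}, so that $|\beta|\le CL_\alpha$. For large $M$, consider triples $(\xi,m,t)$, where $\xi$ is counted by $E(\theta\cup\alpha,M)$ and $m,t$ are integers with
\[
M/L_\alpha<m\le2M/L_\alpha,\qquad 1\le t\le M/|\alpha|.
\]
Put $x=m\beta$, $y=\xi+t\alpha$ and $\zeta_0=x*y$. Then $|\zeta_0|\le CM$.

We have $i(\zeta_0,\alpha)\le i(x,\alpha)$, since $i(y,\alpha)=0$. If $y'$ is the union of the components of $y$ which cross $\beta$, then $y'*(x*y')=x$, and this gives the reverse inequality. Thus
\[
i(\zeta_0,\alpha)=m\,i(\beta,\alpha)\in(M/L_\alpha,\,4M/L_\alpha].
\]
So $\alpha$ and $\zeta_0$ determine $m$. By (\ref{cancel}) they then determine $y=\zeta_0*x$, and hence $\xi$ and $t$. The same formula shows that $\zeta_0$ has no leaf in $\theta$.

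Let $K$ be a large constant, and put
\[
\zeta=T_\alpha^{\lceil KL_\alpha/|\alpha|\rceil}\zeta_0\in\MF_\theta .
\]
Then $|\zeta|\le CKM$. By Lemma~\ref{twist}(c), $|\tau_\alpha(\zeta_0)|\le CL_\alpha/|\alpha|$. Hence $|\tau_\alpha(\zeta)|\ge K-C$.

We claim that two curves $\alpha,\alpha'$ giving rise to the same $\zeta$ are disjoint. Suppose they cross, and say $|\alpha'|\le|\alpha|$. Then $L_{\alpha'}\ge L_\alpha$, and $|\tau_\alpha(\alpha')|\le C$ by Lemma~\ref{twist}(c). By Lemma~\ref{twist}(b),
\[
4M/L_\alpha\ge i(\zeta,\alpha')\ge(K-C)\,M/L_\alpha ,
\]
which is false for large $K$. So each $\zeta$ arises at most $n$ times, and
\[
\sum_\alpha\Big\lfloor\frac M{L_\alpha}\Big\rfloor\Big\lfloor\frac M{|\alpha|}\Big\rfloor E(\theta\cup\alpha,M)\le n\,E(\theta,CKM).
\]
Divide by $M^{h-2k}$ and let $M\to\infty$. \qed

A \emph{completion} of $\theta$ is a tuple $P=(P_1,\dots,P_{n-k})$ of curves which together with $\theta$ form a pants decomposition.

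\begin{corollary}\label{complete}
Suppose $L_1,\dots,L_{n-k}\ge1$, and the components of $\theta$ have length at most $\min L_j$. Then, summing over the completions with $|P_j|\le L_j$ for all $j$,
\[
\sum_P\prod_jw_{L_j}(P_j)\le C\,V(\theta).
\]
\end{corollary}

\head{Proof.} Renumber so that the $L_j$ increase. Use Proposition~\ref{pack} to sum over $P_{n-k}$, then over $P_{n-k-1}$, and so on. \qed

\subsection{Proof of Proposition~\ref{upper}.}\label{proofupper}

Let $(\alpha_j)$ be the pants decomposition of $X$. Put $s_j=|\alpha_j|_X$ and $L_j=\max(1,e^Rs_j)$. If $d(X,\gamma Y)\le R$, the curves $P_j=\gamma^{-1}\alpha_j$ satisfy $|P_j|\le e^Rs_j$.

The elements $\gamma^{-1}$ with a given $P$ lie in a bounded number of cosets of the group of twists along $P$. Choose $\xi_j$ with $|\xi_j|_X=1$ and $i(\xi_j,\alpha_j)=s_j$. Then $|\gamma^{-1}\xi_j|\le e^R$. Also $s_j|P_j|\le B^2e^R$. So by (\ref{range}) the number of $\gamma$ with a given $P$ is at most a constant times
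\begin{equation}\label{identity}
\prod_j\frac{e^R}{s_j|P_j|}=e^{hR}\prod_jw_{L_j}(P_j)\prod_j\max\Big(1,\frac{e^{-R}}{s_j|P_j|}\Big).
\end{equation}
The last product equals $\Theta_R(X,\gamma Y)$. Now (\ref{weighted}) follows from Corollary~\ref{complete} with $\theta=\emptyset$ and (\ref{Vshort}).

If $S\ge0$, the last product is $1$. If moreover $\alpha_j$ is short on both $X$ and $\gamma Y$, then $|P_j|<1$ and $w_{L_j}(P_j)\le e^{-S}=e^{-S}w_1(P_j)$. Applying Corollary~\ref{complete} with $L_j$ replaced by $1$ gives the second statement. \qed

\section{The Thin Part.}\label{thin}

In this section we prove Proposition~\ref{recur}.

\head{Model points.} Label each point $Z$ by the $\Gamma$-orbit of its marking and the integers $c_j=\lfloor\log(B/|\alpha_j|_Z)\rfloor\ge0$. Let $\mathcal W$ contain one point with each label that occurs. Each vector $(c_j)$ belongs to a bounded number of labels, and $G(W)\asymp e^{\sum c_j}$. So for $D\ge1$,
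\begin{equation}\label{labels}
\#\{W\in\mathcal W:G(W)\le e^D\}\le CD^n,\qquad\sum_{G(W)>e^D}\frac1{G(W)}\le Ce^{-D/2}.
\end{equation}
By (\ref{dist}), a point with the same label as $W$ is within bounded distance of $\Gamma W$. Also by (\ref{dist}), twists with exponents $|r_j|\le|\alpha_j|_W^{-2}$ move $W$ a bounded distance. Hence, for suitable constants $C_1$ and $c$, the sets
\[
\cT_W=\big\{Z:\ d(Z,uW)\le C_1\text{ for at least $c\,G(W)^2$ elements }u\in\Gamma\big\}
\]
cover $\cT_g$.

\head{Proof of Proposition~\ref{recur}.} By Proposition~\ref{upper} we may assume that no curve is short on both $X$ and $\gamma Y$. Let $Z_t$ be the point at time $t$ on the geodesic from $X$ to $\gamma Y$.

We first show that $Z_a$ is rarely very thin. Suppose $Z_a\in\cT_W$ and $d(Z_a,uW)\le C_1$, and put $u'=\gamma^{-1}u$. Then
\[
d(X,uW)\le t_1=a+C_1,\qquad d(Y,u'W)\le t_2=R-a+C_1,
\]
and $t_1\ge a$, $t_2\ge b$. A pants curve $\alpha$ of $W$ contributes at most $B/|\alpha|_W$ to $\Theta_{t_1}(X,uW)$, and it contributes only if $u\alpha$ is short on $X$. The same holds for $\Theta_{t_2}(Y,u'W)$, where $u\alpha$ must be short on $\gamma Y$. No curve contributes to both, so
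\[
\Theta_{t_1}(X,uW)\,\Theta_{t_2}(Y,u'W)\le G(W).
\]
By (\ref{weighted}) there are at most $Ce^{hR}G(W)$ such pairs $(u,u')$. Each $\gamma$ gives at least $c\,G(W)^2$ of them. So at most $Ce^{hR}/G(W)$ elements $\gamma$ have $Z_a\in\cT_W$. By (\ref{labels}) we may discard those for which $G(W)>e^D$.

Let $\ell$ be a large constant. Put $t=\ell+2C_1$, $\rho_0=t+C_1$ and $k=\lfloor D/\ell\rfloor$. Suppose $Z_{a+i\ell}\in\cT_{W_i}$ and $\rho(Z_{a+i\ell})>\rho_0$ for $0\le i\le k$. Then $\rho(W_i)\ge t$. Choosing $u_i$ with $d(Z_{a+i\ell},u_iW_i)\le C_1$, we see that the number of $\gamma$ with given $W_0,\dots,W_k$ is at most
\[
C^{k+1}\,\frac{F_{a+C_1}(X,W_0)}{G(W_0)}\ \prod_{i=1}^k\frac{F_t(W_{i-1},W_i)}{G(W_{i-1})G(W_i)}\ \frac{F_{R-a-k\ell+C_1}(W_k,Y)}{G(W_k)}.
\]
Since $R-a-k\ell\ge b$, the two outer fractions together are at most $Ce^{h(R-k\ell)}$, by (\ref{crude}).

If $d(W_{i-1},uW_i)\le t$, then
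\[
\Theta_t(W_{i-1},uW_i)\le e^{-t}G(W_{i-1})G(W_i).
\]
This is clear if some curve contributes to the left side, and otherwise it follows from $G(W_{i-1})\ge e^t$. So each middle fraction is at most $Ce^{(h-1)t}$.

Moreover, a pants curve of $uW_i$ either has length at least $e^{-t}$, or has length within a factor $e^t$ of that of a short curve of $W_{i-1}$. So there are at most $Ct^n$ choices of $W_i$ once $W_{i-1}$ is given. There are at most $CD^n$ choices of $W_0$. The total is therefore at most
\[
Ce^{hR}D^n\,(C\ell^ne^{-\ell})^k,
\]
with $C$ independent of $\ell$. Choose $\ell$ so that $C\ell^ne^{-\ell}\le e^{-\ell/2}$. \qed

\section{The Lower Bound.}\label{lower}

We return to the notation of \S\ref{pants}. The packing inequality can be reversed, even if the topological type of $\alpha$ is prescribed.

\begin{proposition}[Covering]\label{cover}
For each $A\ge1$ there are $A',c'>0$ with the following property. Let $L\ge1$. Let $\theta$ be a multicurve whose components have length at most $AL$, and which contains every curve of length less than $1/L$. Let $\alpha_0\notin\theta$ be disjoint from $\theta$, and let $\mathcal O$ be its orbit under the mapping classes fixing each component of $\theta$. Then
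\[
\sum_{\alpha\in\mathcal O,\ |\alpha|\le A'L}w_L(\alpha)\,V(\theta\cup\alpha)\ge c'\,V(\theta).
\]
\end{proposition}

\head{Proof.} Constants in this proof may depend on $A$. Let $P$ be a completion of $\theta$ with $|P_j|\le CL$. By hypothesis $w_L(P_j)=1/(L|P_j|)$. For $\epsilon_j\le C$ we claim that
\begin{equation}\label{box}
\operatorname{Vol}\{\zeta\in\MF_\theta:|\zeta|\le1,\ i(\zeta,P_j)\le\epsilon_j/L\text{ for all }j\}\le C\prod_j\epsilon_j\,w_L(P_j).
\end{equation}
Indeed, in Dehn--Thurston coordinates the twist along $P_j$ translates $t_j$ by $m_j=i(\zeta,P_j)$. So by (\ref{range}) the slice with given $m_j$ has measure at most $\prod(Cm_j+2/|P_j|)\le C\prod1/|P_j|$. Integrating over the $m_j$ gives (\ref{box}).

Let $\zeta\in\MF_\theta$ with $0<|\zeta|\le1$, and put $Z=Y_{\log L}(\zeta+\theta/L)$. Then $|\zeta|_Z\le C/L$ and $|\theta|_Z\le C$. So $\theta$ has a completion $P$ with $|P_j|_Z\le C$. For every curve $\delta$,
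\begin{equation}\label{fromZ}
|\delta|\le L|\delta|_Z,\qquad i(\zeta,\delta)\le C|\delta|_Z/L .
\end{equation}
By (\ref{fromZ}), (\ref{box}) and Corollary~\ref{complete}, the $\zeta$ for which some $|P_j|_Z\le\epsilon$ have total measure at most $C\epsilon V(\theta)$. Fix $\epsilon$ so that this is at most $V(\theta)/2$.

For any other $\zeta$, all $|P_j|_Z$ exceed $\epsilon$. There are only finitely many topological types of $(\theta,P)$ and of $\mathcal O$. So $\theta$ has a completion $P'$ with $P_1'\in\mathcal O$ and $i(P,P')\le C$. After twisting along the $P_j$, the Dehn--Thurston coordinates of $P'$ at $Z$ are bounded. Since $P'$ does not cross $\theta$, (\ref{minsky}) gives $|P'_j|_Z\le A'$ for a constant $A'$. Now (\ref{fromZ}) and (\ref{box}), applied to $P'$, give
\[
V(\theta)/2\le C\sum_{P'}\prod_jw_L(P'_j),
\]
where the sum is over the completions with $P'_1\in\mathcal O$ and $|P'_j|\le A'L$. Sum over $P_2',P_3',\dots$ using Corollary~\ref{complete}. \qed

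\head{Proof of Theorem~\ref{all}.} It remains to prove the lower bound. After replacing $Y$ by a translate, we must show that
\begin{equation}\label{goal}
F_{R+C}(X,Y)\ge c\,e^{hR}\,\Theta_R(X,Y)\qquad\text{whenever }d(X,Y)\le R.
\end{equation}
Let $\alpha_j,s_j,L_j$ be as in \S\ref{proofupper}, numbered so that $s_1\le\dots\le s_n$. Then $|\alpha_j|\le L_j$. Let $\mu_k$ be the multicurve of all curves of length less than $1/L_k$ on $Y$. These multicurves decrease with $k$, and by (\ref{ker}) $\mu_k$ does not cross $\alpha_1,\dots,\alpha_k$. Call $j$ \emph{fixed} if $\alpha_j\in\mu_j$. If $j$ is not fixed, then $L_j=e^Rs_j$.

Let $\mathcal P_k(A)$ be the set of tuples $\sigma=(\gamma\alpha_1,\dots,\gamma\alpha_k)$ such that:
\begin{itemize}
\item $\gamma$ fixes each curve of $\mu_k$;
\item $\sigma_j=\alpha_j$ if $j$ is fixed, and $1/L_j\le|\sigma_j|\le AL_j$ otherwise.
\end{itemize}
We claim that for suitable constants $A_k\ge1$,
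\begin{equation}\label{induct}
\sum_{\sigma\in\mathcal P_k(A_k)}V(\sigma\cup\mu_k)\prod_{j\le k}w_{L_j}(\sigma_j)\ge c .
\end{equation}
For $k=0$, with $L_0=L_1$, this is (\ref{Vshort}).

Assume (\ref{induct}) for some $k<n$. Take $\sigma\in\mathcal P_k(A_k)$, with corresponding $\gamma$, and put $\theta=\sigma\cup\mu_{k+1}$. Each curve of $\mu_k$ has $w_{A_kL_k}\ge1/A_k$. Adding these curves one at a time, Proposition~\ref{pack} gives $V(\sigma\cup\mu_k)\le CV(\theta)$.

If $k+1$ is fixed, append $\alpha_{k+1}=\gamma\alpha_{k+1}$ to $\sigma$. Its weight is $1$ and it already belongs to $\theta$. Otherwise $\gamma\alpha_{k+1}$ is disjoint from $\theta$ and does not belong to it. We then append each of the curves given by Proposition~\ref{cover} with $L=L_{k+1}$ and $\alpha_0=\gamma\alpha_{k+1}$. These curves are not in $\mu_{k+1}$, so they have length at least $1/L_{k+1}$. In both cases we obtain (\ref{induct}) for $k+1$.

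Now let $P=\gamma(\alpha_1,\dots,\alpha_n)\in\mathcal P_n(A_n)$. Whether or not $j$ is fixed,
\[
c\,e^{-R}s_j\le|P_j|\le Ce^Rs_j .
\]
Let $\delta_j$ be the duals in the marking of $X$. By Lemma~\ref{dual}, after composing $\gamma$ with twists along $P$ we have $|\gamma\delta_j|\le Ce^R/s_j$. This remains true after further twists with exponents $|r_j|\le e^R/(s_j|P_j|)$. By (\ref{dist}), all the resulting elements move $X$ to within $R+C$ of $Y$.

Their number is at least the quantity in (\ref{identity}). The last product there equals $\Theta_R(X,Y)$: for fixed $j$ we have $P_j=\alpha_j$, and for the other $j$ both $P_j$ and $\alpha_j$ give the factor $1$. Summing over $P$ and using (\ref{induct}) with $k=n$ proves (\ref{goal}). \qed

\section{Volume Asymptotics.}\label{volume}

By \cite[Lemma 3.1]{EM}, for each sufficiently large $L$ we have $\mm(B_L(Z))\asymp_L1$, uniformly in $Z$. Fix such an $L$. From the definition of $\cT_W$ we obtain
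\begin{equation}\label{cell}
\mm(B_R(X)\cap\cT_W)\le C\,\frac{F_{R+C_1}(X,W)}{G(W)^2},\qquad \mm(\cT_W/\Gamma)\le\frac C{G(W)^2}.
\end{equation}
Here the measure of a subset of $\cM_g$ is that of its preimage in a fundamental domain.

\head{Proof of Theorem~\ref{vol}.} Put $t=R+C_1$ and $a_\alpha=\log(1/|\alpha|_X)$ for the short curves $\alpha$ of $X$. Suppose $d(X,uW)\le t$. If the $j$-th pants curve of $uW$ is such a curve $\alpha$, then $c_j\ge a_\alpha-t-C$. So Proposition~\ref{upper} gives
\[
\frac{F_t(X,W)}{G(W)^2}\le Ce^{hR}\prod_j\Big(e^{-2c_j}+\sum_{\alpha\,:\,c_j\ge a_\alpha-t-C}e^{a_\alpha-t-c_j}\Big).
\]
Each factor has bounded sum over $c_j\ge0$. By (\ref{cell}), $\mm(B_R(X))\le Ce^{hR}$.

For the lower bound take a maximal $3L$-separated subset of $B_{R-L}(X)$. If $0<|\xi|_X\le1$, one of its points $Z$ is within $3L$ of $X_{R-L}(\xi)$, and then $|\xi|_Z\le Ce^{-R}$. By (\ref{Vshort}), the set $\{|\xi|_X\le1\}$ has Thurston measure $\asymp1$, and each set $\{|\xi|_Z\le Ce^{-R}\}$ has measure $\asymp e^{-hR}$. So there are at least $c\,e^{hR}$ points $Z$. The balls $B_L(Z)$ are disjoint and lie in $B_R(X)$. Hence $\mm(B_R(X))\ge c\,e^{hR}$.

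Finally let $S=R-\rho(X)$. By the upper bound just proved we may assume that $S$ is large. Let $e_g$ be the order of the kernel of the action of $\Gamma$ on $\cT_g$. Then
\[
\mm(B_R(X))=\frac1{e_g}\int_{\cM_g}F_R(X,Y)\,d\mm(Y).
\]
Where $\rho(Y)\le S/2$, Theorem~\ref{main} gives $F_R(X,Y)=c_ge^{hR}(1+O(e^{-\kappa S/2}))$. The set where $\rho(Y)>S/2$ is covered by the $\cT_W$ with $G(W)\ge c\,e^{S/2}$. By (\ref{cell}), (\ref{crude}) and (\ref{labels}), it has measure $O(e^{-S/4})$ in $\cM_g$ and contributes $O(e^{hR-S/4})$ to the volume. The theorem follows, with $c_g'=c_g\,\mm(\cM_g)/e_g$. \qed

\end{document}
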